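\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^n}
\newcommand{\Spos}{\mathbb{S}^n_+}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imaginary}{Im}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sech}{sech}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\begin{abstract}
Solomon and Yuval solved the initial and boundary value problems for geodesics of positive $O_n(\R)$ invariant Lagrangian spheres in $A_m$ Milnor fibers. We give a short proof of their theorems. The flow of one explicit vector field provides coordinates in which geodesics are straight lines. In these coordinates, self-intersections occur along affine hyperplanes, so every Hamiltonian isotopy class is convex. The proof uses neither real blowups nor the global structure of the horizontal foliation. It also solves the boundary value problem in dimension one, which the original theorem excludes.
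\end{abstract}

\title{Geodesics of positive Lagrangians in Milnor fibers via convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $X$ be an almost Calabi-Yau manifold, with K\"ahler form $\omega$ and nowhere vanishing holomorphic volume form $\Omega$. A closed connected Lagrangian $\Lambda\subset X$ is \emph{positive} if $\real\Omega$ restricts to a volume form on it. We then orient $\Lambda$ by this form. Exact first order deformations of $\Lambda$ correspond to functions $h$ with $\int_\Lambda h\real\Omega=0$, and Solomon \cite{solomon,solomon-curv} equipped each Hamiltonian isotopy class of positive Lagrangians with the Riemannian metric
\[
\Upsilon(h,k)=\int_\Lambda hk\real\Omega .
\]
Its geodesics are governed by a degenerate elliptic equation \cite{rubinstein-solomon}, and smooth solutions are hard to find.

Solomon and Yuval \cite{SY} found them in the following setting. Given $n\ge1$ and a complex polynomial $f$ with simple zeros, consider the Milnor fiber
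\[
M^n=\{(z,\zeta)\in\C^n\times\C \mid z_1^2+\dots+z_n^2=f(\zeta)\}.
\]
Over each arc joining two zeros of $f$ lies an $O_n(\R)$ invariant Lagrangian sphere, called a matching cycle \cite{khovanov-seidel,shapere-vafa,thomas-yau}. Write $\Sph$ for the space of matching cycles and $\Spos$ for the positive ones. As in \cite{SY}, a Hamiltonian isotopy class $\cO\subset\Spos$ consists of the Lagrangians that can be joined to a given one by an exact path in $\Spos$. We prove the following for all $n\geq1$.

\begin{thm}\label{initial}
For every $\Lambda_0\in\Spos$ and $\sigma\in T_{\Lambda_0}\Sph$, there are $\epsilon>0$ and a geodesic $[0,\epsilon]\to\Spos$ that starts at $\Lambda_0$ with derivative $\sigma$. Two such geodesics on the same interval coincide.
\end{thm}

\begin{thm}\label{boundary}
If $\Lambda_0,\Lambda_1$ belong to a Hamiltonian isotopy class $\cO\subset\Spos$, then exactly one geodesic $[0,1]\to\cO$ goes from $\Lambda_0$ to $\Lambda_1$.
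\end{thm}

\begin{thm}\label{metricspace}
On a Hamiltonian isotopy class $\cO\subset\Spos$, the distance $\overline\Upsilon$ determined by $\Upsilon$ is nondegenerate. The metric space $(\cO,\overline\Upsilon)$ embeds isometrically in $C^\infty([0,1])$, taken with the $L^2$ metric, and the image is convex.
\end{thm}

These are Theorems 1.1, 1.2 and 1.4 of \cite{SY}, where the last two assume $n\ge2$. As explained there, Theorem~\ref{boundary} and the convex functional of \cite{solomon} imply that $\cO$ contains at most one special Lagrangian. Later work treats perturbations of these geodesics without symmetry \cite{SY-cylinders} and nondegeneracy of the distance in other settings \cite{solomon-yavetz}. We know of no other proof of Theorem~\ref{boundary}.

The proof in \cite{SY} has two main parts. The local part blows up $M^1$ at the zeros of $f$, and extends a singular foliation and certain Hamiltonian vector fields across the exceptional divisors. The global part shows, by a turning number argument in the manner of Shapere and Vafa \cite{shapere-vafa}, that the foliation has no closed leaves and that no leaf meets a positive cycle twice. This is what gives embeddedness and uniqueness of the geodesic.

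We need neither part. Writing a matching cycle as $(y,x)\mapsto(r(x)y,\zeta(x))$ turns the geodesic equation into an ordinary differential equation for $(r,\zeta)$ that is regular even at the poles. Its flow assigns a positive immersed sphere to a function $s(x)$, and geodesics become straight lines. The main observation is that a double point of this sphere persists as $s$ varies in an affine hyperplane. A path of embedded spheres cannot cross such a hyperplane, so neither can the segment joining its ends. Uniqueness follows by solving the equation at one pole and using the connectedness of an interval.

Several ingredients come from \cite{SY}: the reduction to curves by horizontal lifts, the idea of recording a Lagrangian by flow times along the leaves (proof of Proposition~4.6 there), and the factor $r$, which appears in the proof of Proposition~3.7 there. The flatness of $\cO$ is also noted in \cite{SY}, as a consequence of the curvature formula of \cite{solomon-curv}. Linearizing coordinates of this kind recall Guan's description of toric K\"ahler geodesics \cite{guan}. Our contribution is the regular vector field \eqref{field} and the arguments of Section~\ref{convexity}. No result of \cite{SY} is used.

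Section~\ref{background} recalls the definition of a geodesic. In Section~\ref{spheres} we parametrize matching cycles and compute horizontal lifts. Theorems~\ref{initial}, \ref{boundary} and~\ref{metricspace} are proved in Sections~\ref{coordinates}, \ref{convexity} and~\ref{metric}, respectively.

\section{Background}\label{background}

\subsection{Lagrangian paths}
Let $L$ be a closed connected manifold. A path $(\Lambda_t)$ of Lagrangians in $X$ is \emph{smooth} if it has a \emph{lift}, meaning a smooth family of embeddings $\Psi_t:L\to X$ with images $\Lambda_t$. Dots denote derivatives in $t$. The \emph{derivative} of the path is the closed $1$-form $\sigma_t$ on $\Lambda_t$ defined by
\[
\Psi_t^*\sigma_t=\omega(\dot\Psi_t,d\Psi_t\,\cdot\,).
\]
It does not depend on the lift. The path is \emph{exact} if each $\sigma_t$ is exact, or equivalently, if it is swept out by a Hamiltonian flow \cite[Section~2]{akveld-salamon}.

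\subsection{Geodesics of Lagrangian submanifolds}
Following \cite[Section~5]{solomon}, call a smooth family of maps $\Psi_t:L\to X$ \emph{horizontal} if the $(n-1)$-form
\[
i_{\dot\Psi_t}\real\Omega=\real\Omega(\dot\Psi_t,d\Psi_t\,\cdot\,,\dots,d\Psi_t\,\cdot\,)
\]
on $L$ vanishes. Since $\Omega$ is closed, Cartan's formula then shows that $\Psi_t^*\real\Omega$ is independent of $t$.

For a smooth path of positive Lagrangians, each parametrization of $\Lambda_0$ extends to exactly one horizontal lift. Indeed, if $\Psi_t$ is one lift, the others are $\Psi_t\circ\varphi_t$ for isotopies $\varphi_t$ of $L$. Such a lift is horizontal exactly when the vector field $\xi_t$ generating $\varphi_t$ satisfies $i_{\xi_t}\Psi_t^*\real\Omega=-i_{\dot\Psi_t}\real\Omega$. This determines $\xi_t$, because $\Psi_t^*\real\Omega$ is a volume form.

In a horizontal lift, the Levi-Civita connection of $\Upsilon$ is differentiation in $t$ \cite[Section~4]{solomon-curv}. So an exact path with $\sigma_t=dh_t$ and $\int_{\Lambda_t}h_t\real\Omega=0$ is a geodesic when $h_t\circ\Psi_t$ is independent of $t$. As $\Psi_t^*\real\Omega$ is also independent of $t$, this amounts to the following.

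\begin{dfn}\label{geodesic}
An exact path of positive Lagrangians with horizontal lift $\Psi_t$ is a \emph{geodesic} if $\Psi_t^*\sigma_t$ is independent of $t$.
\end{dfn}

\section{Lagrangian spheres in Milnor fibers}\label{spheres}

\subsection{The Milnor fiber}
We give $M^n$ the restriction $\omega$ of the standard K\"ahler form of $\C^{n+1}$, and the holomorphic volume form $\Omega$ that equals $dz_1\wedge\dots\wedge dz_n/f'(\zeta)$ where $f'(\zeta)\ne0$. A matrix $A\in O_n(\R)$ acts on $z$, preserves $\omega$, and multiplies $\Omega$ by $\det A$.

Consider the points with $z=we$, where $w\in\C^*$, $w^2=f(\zeta)$, and $e\in S^{n-1}\subset\R^n$. From $\sum e_j\,de_j=0$ we obtain
\[
\sum dz_j\wedge d\bar z_j=dw\wedge d\bar w,\qquad dz_1\wedge\dots\wedge dz_n=w^{n-1}dw\wedge\vol_{S^{n-1}},
\]
where $\vol_{S^0}$ means the function $e=\pm1$. Since $2w\,dw=f'd\zeta$, on this locus we have
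\begin{equation}\label{forms}
\omega=\frac{|f'|^2+4|f|}{4|f|}\cdot\frac i2\,d\zeta\wedge d\bar\zeta,\qquad
\Omega=\frac12\,w^{n-2}d\zeta\wedge\vol_{S^{n-1}}.
\end{equation}

Let $c\subset\C$ be a smoothly embedded compact arc that meets $f^{-1}(0)$ precisely in its two endpoints. The \emph{matching cycle} over $c$ is
\[
\{(z,\zeta)\in M^n\mid \zeta\in c,\ z\in\sqrt{f(\zeta)}\,\R^n\}.
\]
Put $I=[-1,1]$ and $S^n=\{(y,x)\in\R^n\times I\mid |y|^2=1-x^2\}$, and let $O_n(\R)$ act on $y$. Functions on $I$ will also be viewed as functions on $S^n$.

\begin{dfn}
For $x\in I$, let
\[
N_x=\{(r,\zeta)\in\C^*\times\C\mid f(\zeta)=(1-x^2)r^2\}.
\]
A \emph{profile} is a smooth map $\gamma=(r,\zeta):I\to\C^*\times\C$ such that $\gamma(x)\in N_x$ for all $x$. We associate to it
\[
\Psi_\gamma:S^n\to M^n,\quad \Psi_\gamma(y,x)=(r(x)y,\zeta(x)),\qquad\mu_\gamma=\real(r^{n-2}\zeta').
\]
\end{dfn}

\begin{lemma}\label{profiles}
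Every profile satisfies $\Psi_\gamma^*\omega=0$ and
\begin{equation}\label{volume}
\Psi_\gamma^*\Omega=\tfrac12r^{n-2}\zeta'\vol_{S^n}.
\end{equation}
If $\zeta$ is an embedding, then $\Psi_\gamma$ is an embedding onto the matching cycle over $\zeta(I)$, which is positive if and only if $\mu_\gamma$ has no zeros. All matching cycles arise in this way.
\end{lemma}
\begin{proof}
Away from the poles, write $y=\sqrt{1-x^2}\,e$, so that $w=\sqrt{1-x^2}\,r$. For a suitable orientation, the round volume form is $\vol_{S^n}=(1-x^2)^{n/2-1}dx\wedge\vol_{S^{n-1}}$. The two formulas now follow from \eqref{forms}, and they hold at the poles by continuity. If $\zeta$ is an embedding, we recover $x$ smoothly from $\zeta$, and then $y=z/r(x)$, so $\Psi_\gamma$ is an embedding. Its image is the matching cycle by definition, and \eqref{volume} gives the positivity criterion.

Finally, parametrize a given arc by an embedding $\zeta:I\to\C$. The zeros of $f$ are simple, so $f(\zeta(x))/(1-x^2)$ extends to a smooth nowhere vanishing function on $I$. Take $r$ to be a smooth square root of it.
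\end{proof}

\begin{lemma}\label{equivariant}
A smooth family of $O_n(\R)$ equivariant embeddings $\Psi_t:S^n\to M^n$ has the form $\Psi_{\gamma_t}$ for a smooth family of profiles $\gamma_t=(r_t,\zeta_t)$, and each $\zeta_t$ is injective.
\end{lemma}
\begin{proof}
The $z$ component of $\Psi_t(y,x)$ is fixed by the stabilizer of $y$, so it lies in $\C y$. By equivariance, $\Psi_t=(r_t(x)y,\zeta_t(x))$, with $r_t,\zeta_t$ smooth in $(t,x)$ for $|x|<1$.

Near a pole, restrict to the meridian $y=(v,0,\dots,0)$. There $z_1$ is odd in $v$, so $r_t=z_1/v$ and $\zeta_t$ are smooth in $(t,v)$ and even in $v$. By Whitney's lemma \cite{whitney}, a smooth function $g(t,v)$ that is even in $v$ is a smooth function of $(t,v^2)$. (Its derivative with respect to $v^2$ is $\partial_vg/2v$, which is again smooth and even, so all derivatives extend continuously to $v^2=0$.) As $v^2=1-x^2$, the functions $r_t,\zeta_t$ are smooth up to $x=\pm1$.

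If $r_t(x)=0$, then $\Psi_t$ either collapses the orbit at height $x$ or has zero differential at a pole. If $\zeta_t(x_1)=\zeta_t(x_2)$ with $x_1\neq x_2$, then the orbits at these two heights have the same image. An embedding does neither.
\end{proof}

\begin{rem}
In \cite{SY}, matching cycles are also described as the invariant Lagrangian spheres $\Lambda$ on which $O_n(\R)$ does not act freely. The two descriptions agree. The moment map $\real z\wedge\imaginary z$ is constant on such a $\Lambda$, and the constant is $O_n(\R)$ invariant, hence zero. So $\Lambda$ consists of the points $(we,\zeta)$ with $e\in S^{n-1}$ and $(w,\zeta)\in\Gamma$, where $\Gamma\subset M^1$ is the fixed locus of $O_{n-1}(\R)$ in $\Lambda$. This is a closed $1$-manifold whose quotient by $w\mapsto-w$ is connected. If this involution were free, then the action would be free for $n=1$, and $\Lambda$ would fiber over a circle for $n\ge2$. So $\Gamma$ is a circle on which the involution is a reflection. Lemma~\ref{equivariant} and \eqref{volume} in dimension one show that $\Gamma$, and hence $\Lambda$, comes from a profile with $\zeta$ an embedding.
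\end{rem}

\subsection{Lagrangian paths and horizontal lifts}
Set $D=|f'(\zeta)|^2+4(1-x^2)|r|^2$. On $N_x$ we have $D=|f'|^2+4|f|$, which is positive because the zeros of $f$ are simple. Define
\begin{equation}\label{field}
V_x(r,\zeta)=-\frac{2i\,\bar r^{\,n-1}}{D}\,\bigl(f'(\zeta),\,2(1-x^2)r\bigr)\in\C^2 .
\end{equation}
This is a smooth function of $(x,r,\zeta)$ on the open set where $r\neq0$ and $D>0$, and it has no zeros there. It annihilates the function $f(\zeta)-(1-x^2)r^2$. Thus for every $x\in I$, \emph{including $x=\pm1$}, the set $N_x$ is a smooth complex curve, and $V_x$ spans its tangent line over $\C$.

\begin{prop}\label{horizontal}
Let $(\gamma_t)$ be a smooth family of profiles, and define a smooth complex function $a_t(x)$ by $\dot\gamma_t(x)=a_t(x)V_x(\gamma_t(x))$. The family $\Psi_t=\Psi_{\gamma_t}$ is horizontal if and only if $a_t$ is real for all $t$. In that case, $\mu=\mu_{\gamma_t}$ is independent of $t$, and
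\begin{equation}\label{velocity}
\omega(\dot\Psi_t,d\Psi_t\,\cdot\,)=a_t\,\mu\,dx .
\end{equation}
\end{prop}
\begin{proof}
By continuity, it is enough to work where $|x|<1$. Since $(1-x^2)|r|^2=|f|$, equation \eqref{field} gives
\[
\dot\zeta=-i\,a\,\bar r^{\,n-2}\,\frac{4|f|}{D}.
\]
By \eqref{forms}, horizontality means $\real(r^{n-2}\dot\zeta)=0$, that is, $a\in\R$. Suppose this holds. Then $\Psi_t^*\real\Omega$ is independent of $t$, and so is $\mu$ by \eqref{volume}. Using \eqref{forms} again,
\[
\omega(\dot\Psi_t,d\Psi_t\,\cdot\,)=\frac{D}{4|f|}\imaginary\bigl(\overline{\dot\zeta}\,\zeta'\bigr)\,dx=\imaginary(i\,a\,r^{n-2}\zeta')\,dx=a\,\mu\,dx.\qedhere
\]
\end{proof}

\section{Geodesics}

\subsection{Flow coordinates}\label{coordinates}
Fix $\Lambda^0\in\Spos$, and represent it by a profile $\gamma^0=(r^0,\zeta^0)$ with $\zeta^0$ an embedding. The function $\mu=\mu_{\gamma^0}$ has no zeros. Denote by $\phi^x_\tau$ the time $\tau$ flow of $V_x$ on $N_x$. It need not be complete. Let $\cU\subset C^\infty(I,\R)$ consist of the functions $s$ for which
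\[
\gamma^s(x)=(r^s(x),\zeta^s(x)):=\phi^x_{s(x)}(\gamma^0(x))
\]
is defined for all $x\in I$. Each trajectory is defined on an interval containing $0$, so $\cU$ is convex and contains $0$. By smooth dependence of solutions on parameters, $\gamma^s$ is a profile. Since $V_{\pm1}$ has no $\zeta$ component,
\begin{equation}\label{ends}
\zeta^s(\pm1)=\zeta^0(\pm1).
\end{equation}
Proposition~\ref{horizontal}, applied to the family $(\gamma^{ts})_{t\in[0,1]}$, gives
\begin{equation}\label{mu}
\mu_{\gamma^s}=\mu\qquad\text{for all }s\in\cU.
\end{equation}
In particular, $\zeta^s$ is always an immersion. Put
\[
\cE=\{s\in\cU\mid\zeta^s\text{ is injective}\}.
\]
For $s\in\cE$, Lemma~\ref{profiles} shows that $\Psi^s:=\Psi_{\gamma^s}$ embeds $S^n$ as a positive matching cycle $\Lambda^s$.

\begin{prop}\label{chart}\mbox{}
\begin{enumerate}[label=(\alph*)]
\item\label{charta} If $(s_t)$ is a smooth path in $\cE$, then $(\Psi^{s_t})$ is a horizontal lift of $(\Lambda^{s_t})$, and the derivative of this path pulls back to $\dot s_t\,\mu\,dx$. The path is exact, and it is a geodesic if and only if $\ddot s_t=0$.
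\item\label{chartb} For $s_0\in\cE$, every smooth path in $\Spos$ starting at $\Lambda^{s_0}$ equals $(\Lambda^{s_t})$ for a smooth path $(s_t)$ in $\cE$ starting at $s_0$.
\end{enumerate}
\end{prop}
\begin{proof}
Part \ref{charta} follows from Proposition~\ref{horizontal} with $a_t=\dot s_t$, and Definition~\ref{geodesic}.

For \ref{chartb}, take the horizontal lift $\Psi_t$ with $\Psi_0=\Psi^{s_0}$. For $A\in O_n(\R)$, the maps $A^{-1}\circ\Psi_t\circ A$ form a horizontal lift of the same path with the same initial value. By uniqueness, $\Psi_t$ is equivariant. By Lemma~\ref{equivariant} and Proposition~\ref{horizontal}, we have $\Psi_t=\Psi_{\gamma_t}$, where $\zeta_t$ is injective and $\dot\gamma_t(x)=a_t(x)V_x(\gamma_t(x))$ with $a_t$ real. Set $s_t=s_0+\int_0^ta_u\,du$. For fixed $x$, uniqueness for ordinary differential equations shows that the set of $t$ for which $\phi^x_{s_t(x)}(\gamma^0(x))$ is defined and equals $\gamma_t(x)$ is open and closed. It contains $0$. Hence $s_t\in\cE$ and $\gamma_t=\gamma^{s_t}$.
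\end{proof}

\begin{proof}[Proof of Theorem~\ref{initial}]
Take $\Lambda^0=\Lambda_0$. The vector $\sigma$ is the initial derivative of a smooth path in $\Sph$, and this path is positive for small times. By Proposition~\ref{chart}, we have $(\Psi^0)^*\sigma=s\mu\,dx$ for a unique $s\in C^\infty(I,\R)$. For small $t$, compactness of $I$ gives $ts\in\cU$. Moreover, $\zeta^{ts}$ is $C^1$ close to the embedding $\zeta^0$, so $ts\in\cE$. Thus $(\Lambda^{ts})$ is a geodesic with the required initial data. By Proposition~\ref{chart}, any such geodesic is $(\Lambda^{s_t})$ with $s_0=0$, $\dot s_0=s$ and $\ddot s_t=0$, so $s_t=ts$.
\end{proof}

\subsection{Convexity}\label{convexity}
The next two propositions give existence and uniqueness for the boundary value problem.

\begin{prop}\label{convex}
If $(s_t)_{t\in[0,1]}$ is a continuous path in $\cE$, then the segment from $s_0$ to $s_1$ lies in $\cE$.
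\end{prop}
\begin{proof}
The segment lies in $\cU$. Suppose that some $s$ on it has $\zeta^s(x_1)=\zeta^s(x_2)$ with $x_1\ne x_2$. Both $x_j$ lie in $(-1,1)$, by \eqref{ends} and because $f\circ\zeta^s$ vanishes only at $\pm1$. The number $\kappa=r^s(x_2)/r^s(x_1)$ is real and nonzero, since $\kappa^2=(1-x_1^2)/(1-x_2^2)$. The map
\[
S:N_{x_1}\to N_{x_2},\qquad S(r,\zeta)=(\kappa r,\zeta),
\]
is a diffeomorphism that sends $\gamma^s(x_1)$ to $\gamma^s(x_2)$. It preserves $D=|f'|^2+4|f|$, so \eqref{field} gives $V_{x_2}\circ S=\kappa^{n-2}\,dS(V_{x_1})$. Hence
\[
\phi^{x_2}_\tau\circ S=S\circ\phi^{x_1}_{\kappa^{n-2}\tau}.
\]
Consider the linear functional $\ell(p)=p(x_1)-\kappa^{n-2}p(x_2)$. Suppose that $p\in\cU$ and $\ell(p)=\ell(s)$. With $\tau=p(x_2)-s(x_2)$, we have $p(x_1)-s(x_1)=\kappa^{n-2}\tau$, and therefore
\[
\gamma^p(x_2)=\phi^{x_2}_\tau\bigl(S(\gamma^s(x_1))\bigr)=S\bigl(\phi^{x_1}_{\kappa^{n-2}\tau}(\gamma^s(x_1))\bigr)=S(\gamma^p(x_1)).
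\]
So $\zeta^p(x_1)=\zeta^p(x_2)$. We conclude that $\ell$ omits the value $\ell(s)$ on $\cE$. But $\ell(s)$ lies between $\ell(s_0)$ and $\ell(s_1)$, so $\ell(s_t)=\ell(s)$ for some $t$, a contradiction.
\end{proof}

\begin{prop}\label{injective}
If $s,p\in\cE$ and $\Lambda^s=\Lambda^p$, then $s=p$.
\end{prop}
\begin{proof}
The maps $\zeta^s$ and $\zeta^p$ parametrize the same arc, and by \eqref{ends} they start at the same end. By \eqref{volume} and \eqref{mu}, the integral of $|\real\Omega|$ over the part of $\Lambda^s$ above $\zeta^s([-1,x])$ is a strictly increasing function of $x$ that does not depend on $s$. Hence $\zeta^p=\zeta^s$. It follows that $r^p=\delta r^s$ for a constant $\delta=\pm1$, and \eqref{mu} forces $\delta^{n}=\delta^{n-2}=1$.

Along a trajectory of $V_1$, the coordinate $\zeta$ is constant, and \eqref{field} gives
\[
\frac{d}{d\tau}\imaginary\frac{r^n}{f'(\zeta)}=-\frac{2n|r|^{2n-2}}{|f'(\zeta)|^2}<0 .
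\]
So $r^n$ takes no value twice on such a trajectory. As $r^p(1)^n=r^s(1)^n$, we obtain $p(1)=s(1)$. Consequently $\delta=1$ and $\gamma^p=\gamma^s$.

Since $V_x$ has no zeros, the map $(x,\tau)\mapsto(x,\phi^x_\tau(\gamma^0(x)))$ is an immersion, hence locally injective. It takes the same value at $(x,s(x))$ and $(x,p(x))$ for every $x$. So the set $\{s=p\}\subset I$ is open. It is also closed and contains $1$, so it is all of $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boundary}]
Take $\Lambda^0=\Lambda_0$. By Proposition~\ref{chart}\ref{chartb}, a path in $\cO$ from $\Lambda_0$ to $\Lambda_1$ gives a path in $\cE$ from $0$ to some $s$ with $\Lambda^s=\Lambda_1$. By Proposition~\ref{convex}, we have $ts\in\cE$ for $t\in[0,1]$, so $(\Lambda^{ts})$ is a geodesic from $\Lambda_0$ to $\Lambda_1$. By Proposition~\ref{chart}, any such geodesic is $(\Lambda^{tp})$ for some $p\in\cE$ with $\Lambda^p=\Lambda_1$. Proposition~\ref{injective} gives $p=s$.
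\end{proof}

\begin{rem}
For $n=1$, the global property of the foliation used in \cite{SY} can fail. Choose a lattice in $\C$ with no nonzero imaginary vector, and let $f$ be its Weierstrass cubic. Then $M^1$ is a punctured torus with flat coordinate $\xi$, and $\Omega=d\xi/2$. A closed straight line through two nonzero points of order two is a positive matching cycle. The leaves of $\ker\real\Omega$ are dense, so each of them meets this cycle infinitely often. The proof above applies regardless.
\end{rem}

\subsection{The metric on a Hamiltonian isotopy class}\label{metric}
The distance $\overline\Upsilon$ is the infimum of the lengths of piecewise smooth paths in $\cO$. In flow coordinates, $\Upsilon$ is a constant inner product, so this infimum can be read off directly.

\begin{proof}[Proof of Theorem~\ref{metricspace}]
Fix $\Lambda^0\in\cO$, and let $\cK$ be the set of functions that can be joined to $0$ by a piecewise smooth path in $\cE$. By Proposition~\ref{convex}, the set $\cK$ is convex. By Propositions~\ref{chart} and~\ref{injective}, the map $s\mapsto\Lambda^s$ is a bijection $\cK\to\cO$ under which piecewise smooth paths correspond.

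By \eqref{volume} and \eqref{mu}, the push-forward of $|(\Psi^s)^*\real\Omega|$ to $I$ is the finite measure
\[
\nu=m(x)\,dx,\qquad m(x)=\tfrac12\vol(S^{n-1})\,|\mu(x)|\,(1-x^2)^{n/2-1},
\]
which does not depend on $s$. Let $Hs\in C^\infty(I)$ be the primitive of $s\mu$ with $\int_IHs\,d\nu=0$. The operator $H$ is linear and injective. By Proposition~\ref{chart}\ref{charta}, the length of a path $(\Lambda^{s_t})_{t\in[0,1]}$ is
\[
\int_0^1\|H\dot s_t\|_{L^2(\nu)}\,dt\ \geq\ \|Hs_1-Hs_0\|_{L^2(\nu)},
\]
and equality holds for the segment. Thus $\overline\Upsilon(\Lambda^{s_0},\Lambda^{s_1})=\|Hs_1-Hs_0\|_{L^2(\nu)}$, which is nondegenerate.

It remains to remove the weight $m$. The function $\chi(\theta)=-\tanh(\cot\pi\theta)$ extends to a smooth increasing bijection $[0,1]\to I$. The function
\[
\rho=\sqrt{(m\circ\chi)\,\chi'}=\mathrm{const}\cdot|\mu\circ\chi|^{1/2}\,\frac{\sech^{n/2}(\cot\pi\theta)}{\sin\pi\theta}
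\]
also extends smoothly to $[0,1]$, because all its derivatives tend to zero at the ends. So $h\mapsto\rho\cdot(h\circ\chi)$ is a linear isometric embedding of $(C^\infty(I),L^2(\nu))$ into $(C^\infty([0,1]),L^2)$. The image of $H(\cK)$ under this embedding is the required convex set.
\end{proof}

\end{document}
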